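\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\Lie}{\mathcal L}
\newcommand{\TT}{\mathrm{TT}}
\newcommand{\tr}{\operatorname{tr}}

\title{All local conserved charges for self-gravitating particles\\ in general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all local conserved currents of general relativity coupled to free massive particles, described by finitely many dust streams, and more generally to barotropic fluids with subluminal sound speeds. We work with the exact field equations in four dimensions, with any cosmological constant. The currents may contain derivatives of any finite order and need not be covariant. We show that every such current is a constant linear combination of the particle number currents and the helicity currents, plus the divergence of a superpotential. Hence any energy defined by a local pseudo-tensor is a surface integral up to these charges. The gravitational charge of Aoki, Onogi and Yamaoka, if local, is necessarily the particle number, also when the particles interact through a pressure. We obtain these results by first classifying all local symmetries of the system, which extends the theorem of Anderson and Torre from the vacuum to fluid matter.
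\end{abstract}

\section{Introduction}

General relativity has many definitions of energy. Einstein's pseudo-tensor \cite{Einstein}, the Komar integral \cite{Komar} and the ADM energy \cite{ADM} all give integrals over a boundary, and the conservation of their currents can be traced to Noether's second theorem \cite{AO}. A conserved quantity of another kind was proposed in Ref.~\cite{AOYok}. There the energy momentum tensor (EMT) is contracted with a vector $\beta^\mu$ chosen so that $T^\mu{}_\nu\beta^\nu$ is conserved.

Aoki, Onogi and Yamaoka \cite{AOY} compared these quantities for free massive particles. At the first non-trivial post-Newtonian order they tested the matter energy and a one-parameter family of pseudo-tensor energies. Only Einstein's choice was conserved, and it agreed with the ADM energy. They also showed that the extra charge, which they named the gravitational charge, counts the particles for a natural choice of $\beta^\mu$. The construction was later extended to matter with a timelike energy flow. It then depends on data chosen on an initial slice, and gives the entropy for a perfect fluid \cite{AHKS,Aoki}.

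These works examine particular candidates, so two questions remain. First, what is the complete list of local conserved currents? Secondly, how much freedom is there in the gravitational charge, and does it differ from the particle number for interacting particles, as was expected in Ref.~\cite{AOY}?

The first question has been answered in vacuum. Anderson and Torre \cite{TA,AT} showed that all local symmetries are diffeomorphisms and scalings, and that these give only trivial conservation laws. Torre \cite{Torre} deduced that closed vacuum universes have no local observables. The extension to matter was posed in Ref.~\cite{TA}. For fluids without gravity, special classes of conservation laws have been classified \cite{AncoDar,Enciso}, and Shevyakov \cite{Shevyakov} recently settled all derivative orders for the incompressible Euler equations. We know of no complete classification for self-gravitating dust or perfect fluids.

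In this paper we answer both questions for $N$ species of dust or barotropic fluid, without a post-Newtonian expansion. Every local conserved current has the form
\begin{equation}\label{main}
 J^\mu=\sum_{n=1}^N\left(a_n j_n^\mu+b_n H_n^\mu\right)+\partial_\nu X^{\nu\mu},
 \qquad X^{\nu\mu}=-X^{\mu\nu},
\end{equation}
where $a_n,b_n$ are constants, $j_n^\mu$ is the particle number current and $H_n^\mu$ is the helicity current. The conservation of helicity is well known \cite{Moffatt,Carter,Bekenstein}. The new statement is that nothing else exists. For the second question, we show that locality fixes the gravitational charge of each species up to normalization.

The proof studies how a symmetry acts on a high-frequency gravitational wave \cite{Isaacson,CB}. Taking symbols of a linearized symmetry is familiar from the theory of integrable equations \cite{MSS}, and Lemma~\ref{lem:null} resembles Weinberg's soft graviton argument \cite{Weinberg}. Solving the constraints for the matter variables goes back at least to Brown and Kucha\v r \cite{BK}. The overall route, from symmetries to the multipliers of conservation laws, is also that of Refs.~\cite{AT,Shevyakov}.

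Sec.~\ref{sec:def} defines the currents and symmetries to be classified. Sec.~\ref{sec:system} describes the system, its initial data and its high-frequency waves. We classify the symmetries in Sec.~\ref{sec:sym} and the conserved charges in Sec.~\ref{sec:charge}. Three technical steps are derived in the appendices.

\section{Local currents and local symmetries}\label{sec:def}

We use the signature $(-,+,+,+)$ and $\kappa=4\pi G$. The coordinates are $x=(t,x^i)\in\mathbb R^4$, and the slices of constant $t$ are spacelike. We denote the metric and the matter fields collectively by $\varphi$.

A \emph{local function} is a smooth function of $x$ and of finitely many derivatives of $\varphi$. It need not be polynomial, and it need not transform as a tensor. Two local functions are identified if they agree on all solutions of the field equations, including solutions defined only near a point.

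A \emph{local conserved current} is a set of local functions $J^\mu$ with $\partial_\mu J^\mu=0$ on all solutions. The factor $\sqrt{-g}$ is included in $J^\mu$. We call it a \emph{superpotential current} if $J^\mu=\partial_\nu X^{\nu\mu}$ for a local antisymmetric $X^{\nu\mu}$. Its charge is then a surface integral. The Komar current and the pseudo-tensor currents of Ref.~\cite{AOY} are of this type.

A \emph{local symmetry} is a variation $\Delta\varphi$, given by local functions, which solves the linearized field equations on every solution. An example is the Lie derivative $\Lie_Y\varphi$, where the components $Y^\mu$ are arbitrary local functions.

\section{A system of self-gravitating particles}\label{sec:system}

\subsection{Setup}

Point masses are too singular to be sources of the exact Einstein equation \cite{GT}, so we use smooth distributions of particles. There are $N\ge1$ species. The $n$-th has rest-frame number density $\rho_n>0$, four-velocity $u_n^\mu$ and energy density $\varepsilon_n(\rho_n)$. We put
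\begin{equation}
 w_n=\rho_n\varepsilon_n',\qquad P_n=w_n-\varepsilon_n,\qquad
 c_n^2=\rho_n\varepsilon_n''/\varepsilon_n',
\end{equation}
and assume throughout that
\begin{equation}\label{eos}
 \varepsilon_n \text{ is real analytic for }\rho_n>0,\qquad
 \varepsilon_n'>0,\qquad 0\le c_n^2<1 .
\end{equation}
Free massive particles have $\varepsilon_n=m_n\rho_n$. A non-zero pressure $P_n$ models interactions within a species. A thermal gas of massless particles has $\varepsilon_n\propto\rho_n^{4/3}$, with $\rho_n$ proportional to the entropy density. Different species interact only through gravity. We often omit the label $n$.

The EMT is $T_{\mu\nu}=\sum_n(w_nu_{n\mu}u_{n\nu}+P_ng_{\mu\nu})$. In terms of
\begin{equation}
 j_n^\mu=\sqrt{-g}\,\rho_nu_n^\mu,\qquad p_{n\mu}=\varepsilon_n'u_{n\mu},\qquad F_n=dp_n,
\end{equation}
the field equations are \cite{Carter}
\begin{equation}\label{eom}
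\begin{gathered}
 \cE^{\mu\nu}:=\frac{\sqrt{-g}}{4\kappa}\left(2\kappa T^{\mu\nu}-G^{\mu\nu}-\Lambda g^{\mu\nu}\right)=0,\\
 \cC_n:=\partial_\mu j_n^\mu=0,\qquad \cG_{n\nu}:=j_n^\mu F_{n\mu\nu}=0 .
\end{gathered}
\end{equation}
With $g_{\mu\nu}$ and $j_n^\mu$ as the independent fields,
\begin{equation}\label{action}
 \delta\!\int d^4x\sqrt{-g}\Big[\frac{R-2\Lambda}{4\kappa}-\sum_n\varepsilon_n\Big]
 =\int d^4x\Big[\cE^{\mu\nu}\delta g_{\mu\nu}+\sum_np_{n\mu}\delta j_n^\mu\Big].
\end{equation}
The Bianchi identity says that, for arbitrary fields and any $Y$,
\begin{equation}\label{bianchi}
 \cE^{\mu\nu}\Lie_Yg_{\mu\nu}+\sum_n\left[(Y\cdot p_n)\,\cC_n+Y^\nu\cG_{n\nu}\right]
 =\partial_\mu(2\cE^{\mu\nu}Y_\nu).
\end{equation}
On a solution $F_n$ annihilates $u_n$, so $F_n\wedge F_n=0$. Therefore the helicity current
\begin{equation}
 H_n^\mu=\epsilon^{\mu\nu\alpha\beta}p_{n\nu}\partial_\alpha p_{n\beta},\qquad \epsilon^{0123}=1,
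\end{equation}
is conserved along with $j_n^\mu$.

\subsection{Initial data}\label{sec:data}

Let $u_0$ be the future unit normal to the slices. Let $\gamma_{ij}$, $K_{ij}$, $\cN$ and $\cN^i$ be the induced metric, extrinsic curvature, lapse and shift. The constraints are
\begin{equation}\label{constraints}
 {}^{(3)}\!R+K^2-K_{ij}K^{ij}-2\Lambda=4\kappa\sum_nE_n,\qquad
 D^jK_{ij}-D_iK=2\kappa\sum_nM_{ni},
\end{equation}
where $E=w\Gamma^2-P$, $M_i=w\Gamma u_i$ and $\Gamma^2=1+\gamma^{ij}u_iu_j$.

For given $\rho$, the momentum $M_i$ determines $u_i$. Differentiating $|M|^2=(E+P)(E-\varepsilon)$ at fixed $M_i$ gives
\[
 \frac{dE}{d\varepsilon}=\frac{1-c^2v^2}{1+v^2}>0,\qquad v^2=1-\Gamma^{-2}.
\]
Thus $(\rho,u_i)\mapsto(E,M_i)$ is an analytic diffeomorphism onto a set on which $E$ ranges over an open interval for each $M_i$.

We choose one species $l$ and solve \eqref{constraints} for $(\rho_l,u_{li})$. Its fluid equations follow from the other equations by \eqref{bianchi}. What remains is a Cauchy--Kovalevskaya system for $\gamma_{ij}$ and the other species, with no constraints and with arbitrary lapse and shift. The derivatives of a solution at a point are therefore parametrized by the following \emph{free data}:
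\begin{itemize}
\item $\gamma_{ij}$, $K_{ij}$ and $(\rho_n,u_{ni})$ for $n\ne l$, with all their spatial derivatives;
\item $\cN$ and $\cN^i$, with all their spacetime derivatives.
\end{itemize}
We write $\cU$ for the space with coordinates $x$ and the free data. Local functions are the smooth functions on $\cU$ of finitely many coordinates. We need three properties.
\begin{itemize}
\item[(F1)] Any point of $\cU$ is realized to any finite order by an analytic solution, by the Cauchy--Kovalevskaya theorem.
\item[(F2)] The equations are in solved form, so Hadamard's lemma applies. An expression which vanishes on solutions is, near them, a linear combination of \eqref{eom} and their derivatives. Identities between local functions can thus be linearized along any solution of the linearized equations, even a formal series.
\item[(F3)] $\cU$ is contractible. Indeed, the second derivatives of $\gamma_{ij}$ enter $E_l$ affinely and do not enter $M_{li}$. They range over a non-empty open convex set when the other coordinates are fixed, and the other coordinates range over a convex set.
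\end{itemize}

A family of data on the flat three-torus will be useful. With $z=x^3$ and constants $\rho_n,U_n,K_0,K_1,K_2$, take $\gamma_{ij}=\delta_{ij}$ and
\begin{equation}\label{family}
 u_{ni}=U_n(\cos z,\sin z,0),\qquad
 K_{ij}=\begin{pmatrix}K_0+K_1&0&K_2\sin z\\0&K_0-K_1&-K_2\cos z\\K_2\sin z&-K_2\cos z&K_0\end{pmatrix}.
\end{equation}
The constraints become
\[
 K_2=2\kappa\sum_nw_n\Gamma_nU_n,\qquad 3K_0^2=K_1^2+K_2^2+\Lambda+2\kappa\sum_nE_n .
\]
They can be solved for any $\rho_n,U_n$ by taking $K_1$ large.

We call a point of $\cU$ \emph{generic} if $u_0,u_1,\dots,u_N$ are pairwise distinct and all have non-zero shear. Each condition is the non-vanishing of an analytic function on $\cU$. The first kind holds in \eqref{family} for distinct non-zero $U_n$, and the second for $U_n=0$, $K_1\neq0$. Generic points are therefore open and dense.

\begin{lemma}\label{lem:indep}
If $\sum_n(a_nj_n^\mu+b_nH_n^\mu)$, with constant coefficients, is a superpotential current on a non-empty open subset of $\cU$, then all $a_n$ and $b_n$ vanish.
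\end{lemma}

\begin{proof}
On that subset the time component is a spatial divergence, so its variational derivatives with respect to the free data vanish. By analyticity they vanish on all of $\cU$. Its integral over the torus is then constant along the family \eqref{family}. In this family $j_n^0=\rho_n\Gamma_n$ and $H_n^0=-(\varepsilon_n'U_n)^2$. For $U_n\ne0$ the Jacobian of $(\ln j_n^0,\frac12\ln|H_n^0|)$ with respect to $(\ln\rho_n,\ln|U_n|)$ is $1-c_n^2v_n^2>0$. The $2N$ quantities thus vary independently.
\end{proof}

\subsection{High-frequency expansion}\label{sec:waves}

We consider perturbations which are formal series $e^{i\lambda S}\sum_{r\ge0}\lambda^{m-r}\psi_r$. Here $S$ is real, and $k=dS$ is null and future directed. These series serve only to test exact identities, so they need not converge.

Put
\begin{equation}\label{denominator}
 \mathcal D(k)=(u_0\cdot k)\prod_{n=1}^N(u_n\cdot k)\left[(1-c_n^2)(u_n\cdot k)^2-c_n^2k^2\right].
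\end{equation}
On the null cone, $\mathcal D$ is a non-zero multiple of a product of powers of the $u_n\cdot k$, $0\le n\le N$. It does not vanish for real null $k\neq0$.

Let $\Psi$ be the algebra of formal matrix pseudo-differential operators whose homogeneous symbols are polynomials in $k$ with local coefficients, divided by powers of $\mathcal D$. We write $\hat A(k)$ for the principal symbol of $A\in\Psi$. If $A$ has order $m$, it multiplies the leading amplitude of a series by $\lambda^m\hat A(dS)$. If $\hat A$ has an inverse of the same form, then $A$ is invertible in $\Psi$.

The linearized equations of one fluid are of first order in $(\delta\rho,\delta u_i)$ and in $\delta g$. Their symbol in the fluid variables has determinant proportional to $(u\cdot k)^2[(1-c^2)(u\cdot k)^2-c^2k^2]$. On series they are therefore equivalent to
\begin{equation}\label{Theta}
 (\delta\rho_n,\delta u_{ni})=\Theta_n\psi,\qquad \psi_{\mu\nu}:=\delta g_{\mu\nu},
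\end{equation}
with $\Theta_n\in\Psi$ of order zero. The trace-reversed linearized Einstein equation then becomes $L\psi=0$, where
\begin{equation}\label{L}
 (L\psi)_{\mu\nu}=-\Box\psi_{\mu\nu}+2\nabla_{(\mu}\Big(\nabla^\alpha\psi_{\nu)\alpha}-\tfrac12\nabla_{\nu)}\tr\psi\Big)+(\text{order }0).
\end{equation}
Round brackets denote symmetrization with weight one. The principal symbol is
\begin{equation}\label{Lhat}
 (\hat Le)_{\mu\nu}=k^2e_{\mu\nu}-2k_{(\mu}e_{\nu)\alpha}k^\alpha+k_\mu k_\nu\tr e .
\end{equation}

We call a tensor \emph{spatial} if it is orthogonal to $u_0$. For spatial $e$,
\begin{equation}\label{rows}
 u_0^\mu u_0^\nu(\hat Le)_{\mu\nu}=(u_0\cdot k)^2\tr e,\qquad
 u_0^\mu(\hat Le)_{\mu\nu}=(u_0\cdot k)(k_\nu\tr e-e_{\nu\alpha}k^\alpha).
\end{equation}
So $\tr e$, $e_{\nu\alpha}k^\alpha$ and $k^2e$ are combinations of the components of $\hat Le$, with denominators only in $u_0\cdot k$. For null $k$, the kernel of $\hat L$ on spatial tensors is the two-dimensional space $\TT(k)$ of spatial, transverse, traceless tensors. The projector onto it is
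\begin{equation}\label{Pi}
 \Pi e=s\,e\,s-\tfrac12s\tr(se),\qquad s=g+u_0u_0-\bar k\bar k,\qquad \bar k=u_0+\frac{k}{u_0\cdot k}.
\end{equation}
For null $k$, it annihilates $g_{\mu\nu}$ and all tensors $k_{(\mu}Z_{\nu)}$.

Suppose that $\psi=\lambda^me^{i\lambda S}(e+O(\lambda^{-1}))$ with $e\in\TT(k)$. The vector in the large brackets of \eqref{L} is then $O(\lambda^m)$, so
\begin{equation}\label{transport}
 \Pi L\psi=-i\lambda^{m+1}e^{i\lambda S}\left(2D+\nabla\cdot k\right)e+O(\lambda^m),
 \qquad D:=\Pi\,k^\mu\nabla_\mu .
\end{equation}
Along a light ray, $D$ is a metric connection on $\TT$.

By a \emph{wave} we mean a spatial series $\psi=e^{i\lambda S}(e+O(\lambda^{-1}))$ with $L\psi=0$, together with the fluid perturbation \eqref{Theta}. Its amplitude lies in $\TT(k)$ and obeys $(2D+\nabla\cdot k)e=0$. Appendix~\ref{app:waves} shows that waves exist with any prescribed $k$ and $e\in\TT(k)$ at a given point.

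The leading response of a fluid to a wave is
\begin{equation}\label{response}
 \delta\rho=O(\lambda^{-1}),\qquad
 \delta u_\mu=e^{i\lambda S}\,\frac{e(u,u)}{2\,u\cdot k}\,k_\mu+O(\lambda^{-1}).
\end{equation}
Indeed, this preserves $g^{\mu\nu}u_\mu u_\nu=-1$ and gives $k\wedge\delta p=0$ and $k_\mu\delta j^\mu=0$ at leading order. It thus solves the leading fluid equations, whose solution is unique.

\begin{lemma}\label{lem:reduce}
Let $A\in\Psi$ have order $m$. Suppose that, throughout $\cU$, $\hat A(k)e=0$ for all future null $k$ and all $e\in\TT(k)$. Then some operator of order $m-1$ in $\Psi$ agrees with $A$ on all waves. It depends smoothly on any parameters in $A$.
\end{lemma}

\begin{proof}
For spatial $e$ and any $k$, write $\hat Ae=\hat A\Pi e+\hat A(1-\Pi)e$. By \eqref{Pi}, the second term is a combination of $\tr e$ and $e_{\nu\alpha}k^\alpha$. The numerator of $\hat A\Pi$ vanishes on the null cone, so it is divisible by $k^2$. By \eqref{rows}, $\hat A=\hat Z\hat L$ on spatial tensors for some $Z\in\Psi$. Then $A-ZL$, restricted to spatial tensors, is the required operator.
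\end{proof}

\section{Symmetries of the system}\label{sec:sym}

\begin{theorem}\label{thm:sym}
Under the assumption \eqref{eos}, every local symmetry of \eqref{eom} has the form
\begin{equation}\label{symform}
 \Delta g_{\mu\nu}=\Lie_Yg_{\mu\nu}+2fg_{\mu\nu},\qquad
 \Delta j_n^\mu=\Lie_Yj_n^\mu+f\,\frac{1+3c_n^2}{1+c_n^2}\,j_n^\mu ,
\end{equation}
where $Y^\mu$ is local and $f$ is a constant. Moreover $f=0$ unless every $c_n$ is constant. If all species are dust, $f\ne0$ is possible exactly when $\Lambda=0$.
\end{theorem}

The rest of this section is the proof.

\subsection{Absence of local constants along light rays}

\begin{lemma}\label{lem:null}
Let $I(k)$ be a local function which also depends smoothly on a future null covector $k$ and is homogeneous in $k$ of degree $d>0$. If $I$ is constant along all null geodesics of all solutions, then $I=0$.
\end{lemma}

\begin{proof}
Parametrize $k$ by $k_i$, so that $-k_0=\omega:=\cN|k|-\cN^ik_i$. The hypothesis reads
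\[
 \partial_tI+\frac{\partial\omega}{\partial k_i}\partial_iI-\partial_i\omega\,\frac{\partial I}{\partial k_i}=0 .
\]
We linearize this at fixed $k_i$ along a wave with wave vector $q=dS$ and amplitude $e$. The wave leaves the lapse and shift unchanged, so $\delta\omega=-\cN\psi^{ij}k_ik_j/(2|k|)$. Also $\delta I=A\psi$, where $A\in\Psi$ depends smoothly on the parameter $k$.

Let $m\ge0$ be the order of $A$, and let $\theta$ be the angle between $k_i$ and $q_i$. Then
\[
 q_0+q_i\frac{\partial\omega}{\partial k_i}=-\cN|q|(1-\cos\theta).
\]
If $m\ge1$, the terms of order $\lambda^{m+1}$ give $(1-\cos\theta)\hat A(q;k)e=0$. By continuity $\hat A(q;k)e=0$ for all $k$, and Lemma~\ref{lem:reduce} lowers the order. We may thus take $m=0$. The terms of order $\lambda$ then give
\begin{equation}
 2|q||k|(1-\cos\theta)\,\hat A(q;k)e=e^{ij}k_ik_j\;q_r\frac{\partial I}{\partial k_r}.
\end{equation}
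Put $k_i=q_i\cos\theta+|q|\,n_i\sin\theta$, where $n$ is a unit vector orthogonal to $q$. Divide by $|q|^2\theta^2$ and let $\theta\to0$. Euler's relation gives
\[
 \hat A(q;q)e=d\,I(q)\,e^{ij}n_in_j .
\]
The left side does not depend on $n$. Since $e$ is traceless, the right side changes sign when $n$ is rotated by $90^\circ$ about $q$. Hence $I(q)=0$.
\end{proof}

\subsection{Variation of the metric}

Let $\Delta$ be a local symmetry and put $h=\Delta g$. By (F2), we may linearize the symmetry condition along a wave $\delta\varphi$. The result says that, to first order in a parameter $\tau$, the perturbation $\delta\varphi+\tau\,\delta\Delta\varphi$ solves the linearized equations on the background $\varphi+\tau\Delta\varphi$.

Using \eqref{Theta}, write $\delta h=A\psi$ with $A\in\Psi$. If $L+\tau\dot L$ is the operator \eqref{L} on the deformed background, then
\begin{equation}\label{lax}
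 LA\psi+\dot L\psi=0 .
\end{equation}
The operator $\dot L$ has order two. Varying $g^{\mu\nu}$ in \eqref{Lhat} gives
\begin{equation}\label{Ldot}
 \Pi\dot L\psi=-\lambda^2e^{i\lambda S}\,h(k,k)\,e+O(\lambda).
\end{equation}

We have $L(\Lie_Zg)=0$ for any vector series $Z$. The operator $Z\mapsto u_0^\mu\Lie_Zg_{\mu\nu}$ is invertible in $\Psi$, since its symbol is $i[(u_0\cdot k)Z_\nu+(u_0\cdot Z)k_\nu]$. We can therefore subtract a Lie derivative of $g$ from $A\psi$ so that $A$ takes spatial values, without changing \eqref{lax}.

Let $m\ge1$ be the order of $A$, where an operator of lower order is counted as having order one. The terms of order $\lambda^{m+2}$ in \eqref{lax} show that $\hat A(k)$ maps $\TT(k)$ to itself. From now on $\hat A$ denotes this $2\times2$ block. At order $\lambda^{m+1}$, equations \eqref{transport} and \eqref{Ldot} give
\[
 -i(2D+\nabla\cdot k)(\hat Ae)=\delta_{m1}\,h(k,k)\,e .
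\]
The amplitude $e$ is arbitrary at a point and obeys $(2D+\nabla\cdot k)e=0$. Hence
\begin{equation}\label{DA}
 D\hat A=\tfrac i2\,\delta_{m1}\,h(k,k)\,\mathbf 1
\end{equation}
along every null geodesic.

If $m\ge2$, then $\tr(\hat A^\dagger\hat A)$ is constant along null geodesics and has degree $2m$. It vanishes by Lemma~\ref{lem:null}, and Lemma~\ref{lem:reduce} lowers the order of $A$. After finitely many steps we reach $m=1$. The function $\sigma=\frac12\operatorname{Im}\tr\hat A$ then has degree one and satisfies
\begin{equation}\label{sigma}
 k\cdot\nabla\sigma=\tfrac12h(k,k),
\end{equation}
where $k\cdot\nabla$ is the derivative along the null geodesic.

We next show that $\sigma$ is linear in $k$. By \eqref{denominator} and \eqref{Pi}, on the null cone
\[
 \sigma=\frac{Q(k)}{\prod_{n=0}^N(u_n\cdot k)^{r_n}}
\]
with a polynomial $Q$. Equation \eqref{sigma} is rational in $k$, so it extends to the complex null cone. Consider the complex cones
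\[
 C_n=\{k:\ k^2=0,\ u_n\cdot k=0\}.
\]
Each is a non-degenerate quadratic cone in three variables. It is thus irreducible, and $k^2$ and $u_n\cdot k$ generate its ideal.

At a generic point of $\cU$ the $C_n$ are distinct. If $r_n\ge1$, the pole of order $r_n+1$ in \eqref{sigma} gives
\[
 Q(k)\;k^\mu k^\nu\nabla_\mu u_{n\nu}=0\qquad\text{on }C_n .
\]
On $C_n$ the second factor is the shear of $u_n$ contracted with $k$, which does not vanish identically. So $Q$ vanishes on $C_n$, and one factor $u_n\cdot k$ cancels modulo $k^2$. Repeating this removes all the denominators.

We obtain $\sigma=Y^\mu k_\mu$ at generic points, and by continuity everywhere. The $Y^\mu$ are local functions on all of $\cU$, because they are determined by the values of $\sigma$ on four independent null covectors. Now \eqref{sigma} says that $(h-\Lie_Yg)(k,k)=0$ for all null $k$. Therefore
\[
 h=\Lie_Yg+2fg
\]
with a local function $f$. We subtract $\Lie_Y\varphi$ from $\Delta\varphi$, so that henceforth $\Delta g=2fg$.

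The symmetry condition for the Einstein equation becomes
\begin{equation}\label{conformal}
 -2\nabla_\mu\nabla_\nu f-g_{\mu\nu}\Box f
 =\Delta\left[2\kappa\left(T_{\mu\nu}-\tfrac12Tg_{\mu\nu}\right)+\Lambda g_{\mu\nu}\right].
\end{equation}
Linearize it along a wave, and suppose that $\delta f=\lambda^me^{i\lambda S}(f_m+\cdots)$ with $m\ge0$. By \eqref{Theta} on the deformed background, the variation of the right side is $O(\lambda^m)$. The terms of order $\lambda^{m+2}$ give $k_\mu k_\nu f_m=0$. Thus $\delta f=O(\lambda^{-1})$.

At order $\lambda$, the only term which survives the projection $\Pi$ is $2\,\delta\Gamma^\alpha_{\mu\nu}\partial_\alpha f$. It gives $(k\cdot\nabla f)\,e=0$. Hence $\partial_\mu f=0$ on every solution. Since the free data are unconstrained and $\cU$ is connected, $f$ is a constant.

\subsection{Variation of the matter}

A constant rescaling does not change $G_{\mu\nu}$. With $\mathsf v_{n\mu}:=\sqrt{w_n}\,u_{n\mu}$, the Einstein equation thus gives
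\begin{equation}\label{DT}
 2\kappa\sum_n\Delta(\mathsf v_{n\mu}\mathsf v_{n\nu})+\mathcal B\,g_{\mu\nu}=0,\qquad
 \mathcal B:=2\kappa\sum_n\Delta P_n+2f\Big(2\kappa\sum_nP_n-\Lambda\Big).
\end{equation}
By \eqref{response}, a wave changes $\sum_n\mathsf v_{n\mu}\mathsf v_{n\nu}$ at leading order by $e^{i\lambda S}k_{(\mu}V_{\nu)}$, where
\begin{equation}
 V_\nu=\sum_n\mathsf v_{n\nu}\,\frac{e(\mathsf v_n,\mathsf v_n)}{\mathsf v_n\cdot k}.
\end{equation}
On the deformed background, both the metric and the wave are multiplied by $1+2\tau f$. These factors cancel in $V_\nu$. So $\Delta V_\nu$ is obtained by varying only the components $\mathsf v_{n\mu}$, at fixed $g$, $k$ and $e$.

We now linearize \eqref{DT} along the wave. At leading order, $2\kappa k_{(\mu}\Delta V_{\nu)}+\mathcal Be_{\mu\nu}$ is a multiple of $g_{\mu\nu}$. Applying $\Pi$ gives $\mathcal B=0$ throughout $\cU$. Then $\delta\mathcal B=0$ as well, so $\Delta V_\nu=0$.

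Fix a generic point of $\cU$ and a species $n$, and choose $e=\Pi(\mathsf v_n\mathsf v_n)$. The identity $\Delta V_\nu=0$ is rational in $k$ and extends to the complex null cone. On $C_n$ we have $s(\mathsf v_n,\mathsf v_n)=-w_n$, and so $e(\mathsf v_n,\mathsf v_n)=\frac12w_n^2\neq0$. At a general point of $C_n$, the terms of the other species are regular.

The double pole on $C_n$ gives $\Delta\mathsf v_n\cdot k=0$ there, so $\Delta\mathsf v_n=\zeta\,\mathsf v_n$ for some $\zeta$. The $n$-th term of $\Delta V_\nu$ is then $2\zeta$ times the $n$-th term of $V_\nu$, and its simple pole gives $\zeta=0$. By continuity, $\Delta\mathsf v_{n\mu}=0$ on all of $\cU$.

From $g^{\mu\nu}\mathsf v_\mu\mathsf v_\nu=-w$ and $d\ln w=(1+c^2)\,d\ln\rho$, we obtain
\[
 \Delta u^\mu=-fu^\mu,\qquad \Delta\ln\rho=-\frac{2f}{1+c^2}.
\]
Together with $\Delta\sqrt{-g}=4f\sqrt{-g}$, this proves \eqref{symform}.

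If $f\neq0$, the condition $\partial_\mu\Delta j^\mu=0$ requires $c^2(\rho)$ to be constant along the flow. In \eqref{family} with $U_n=0$, the density is arbitrary and the expansion is non-zero. Hence $c^2$ is a constant function of $\rho$. Finally, for dust $\mathcal B=-2f\Lambda$, and for $\Lambda=0$ the rescaling does preserve \eqref{eom}. This completes the proof of Theorem~\ref{thm:sym}.

\section{Conserved charges}\label{sec:charge}

\begin{theorem}\label{thm:main}
Under the assumption \eqref{eos}, every local conserved current of \eqref{eom} has the form \eqref{main} on all solutions, with local $X^{\nu\mu}$ and uniquely determined constants $a_n,b_n$.
\end{theorem}

Uniqueness is Lemma~\ref{lem:indep}. We prove existence in the next two subsections.

\subsection{From a current to a symmetry}

Let $J^\mu$ be a local conserved current. By (F2) and integration by parts, there are local multipliers $h_{\mu\nu},\alpha_n,\xi_n^\mu$ such that
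\begin{equation}\label{mult}
 \partial_\mu(\delta J^\mu+W^\mu)=h_{\mu\nu}\,\delta\cE^{\mu\nu}
 +\sum_n\left(\alpha_n\,\delta\cC_n+\xi_n^\nu\,\delta\cG_{n\nu}\right)
\end{equation}
on every solution and for an \emph{arbitrary} $\delta\varphi$. Here and below, $W^\mu$ stands for an expression linear in $\delta\cE,\delta\cC_n,\delta\cG_n$ and their derivatives.

Define a variation $\Delta$ by
\begin{equation}
 \Delta g_{\mu\nu}=h_{\mu\nu},\qquad
 \Delta j_n^\nu=\partial_\mu(\xi_n^\mu j_n^\nu-\xi_n^\nu j_n^\mu)=\Lie_{\xi_n}j_n^\nu .
\end{equation}
Integrating \eqref{mult} for $\delta\varphi$ of compact support gives
\[
 0=\int d^4x\Big[\Delta g_{\mu\nu}\,\delta\cE^{\mu\nu}
 +\sum_n\big(\Delta j_n^\mu\,\delta p_{n\mu}-(d\alpha_n+\iota_{\xi_n}F_n)_\mu\,\delta j_n^\mu\big)\Big],
\]
where $(\iota_\xi F)_\mu=\xi^\nu F_{\nu\mu}$. The second variation of the functional in \eqref{action} is symmetric, so we may exchange $\delta$ and $\Delta$ in the first two terms. Since $\delta g$ and $\delta j_n$ are arbitrary,
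\begin{equation}\label{Dp}
 \Delta\cE^{\mu\nu}=0,\qquad \Delta p_n=d\alpha_n+\iota_{\xi_n}F_n .
\end{equation}
In particular $\Delta F_n=\Lie_{\xi_n}F_n$, and therefore $\Delta\cC_n=0$ and $\Delta\cG_n=0$. Thus $\Delta$ is a local symmetry, and Theorem~\ref{thm:sym} applies.

\subsection{Particle number and helicity}

Put $\eta_n=\xi_n-Y$ and $\chi_n=\alpha_n-Y\cdot p_n$. For each species, \eqref{symform} gives
\[
 \partial_\mu(\eta^\mu j^\nu-\eta^\nu j^\mu)=f\,\frac{1+3c^2}{1+c^2}\,j^\nu .
\]
If $f\ne0$, the coefficient on the right is a non-zero constant. Then $j^\nu$ would be a superpotential current, contrary to Lemma~\ref{lem:indep}. Hence $f=0$ and $\Delta\varphi=\Lie_Y\varphi$. With \eqref{Dp} we obtain
\begin{equation}\label{kernel}
 \partial_\mu(\eta^\mu j^\nu-\eta^\nu j^\mu)=0,\qquad d\chi+\iota_\eta F=0 .
\end{equation}

To solve these equations we use the following lemma, proved in Appendix~\ref{app:vortex}.

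\begin{lemma}\label{lem:vortex}
The subset $F_n\neq0$ of $\cU$ is dense and connected. If a local function $\Phi$ on this subset satisfies $d\Phi\wedge F_n=0$, then $\Phi$ is a constant.
\end{lemma}

Since $F\wedge F=0$, the second equation in \eqref{kernel} implies $d\chi\wedge F=0$. So $\chi$ is a constant $a$, and $\iota_\eta F=0$. Where $F\ne0$, its kernel is two-dimensional and contains both $j$ and $\eta$. There we can write
\begin{equation}\label{b}
 j^\mu\eta^\nu-j^\nu\eta^\mu=b\,\epsilon^{\mu\nu\alpha\beta}F_{\alpha\beta}
\end{equation}
with a local function $b$. The first equation in \eqref{kernel} becomes $db\wedge F=0$, so $b$ is also a constant. By continuity \eqref{b} holds on all of $\cU$.

We now return to \eqref{mult}, whose multipliers are
\[
 h=\Lie_Yg,\qquad \alpha_n=Y\cdot p_n+a_n,\qquad \xi_n=Y+\eta_n .
\]
By the linearization of \eqref{bianchi}, the terms containing $Y$ sum to $\partial_\mu(2Y_\nu\delta\cE^{\mu\nu})$, which can be absorbed in $W^\mu$. For each species the remaining terms are
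\[
 a\,\delta\cC+\eta^\nu\delta\cG_\nu
 =a\,\partial_\mu\delta j^\mu+(j^\mu\eta^\nu-j^\nu\eta^\mu)\,\partial_\mu\delta p_\nu
 =\partial_\mu\,\delta(a\,j^\mu+b\,H^\mu).
\]
The conserved current $\tilde J^\mu=J^\mu-\sum_n(a_nj_n^\mu+b_nH_n^\mu)$ therefore satisfies
\begin{equation}\label{trivial}
 \partial_\mu(\delta\tilde J^\mu+W^\mu)=0\qquad\text{for arbitrary }\delta\varphi .
\end{equation}
Appendix~\ref{app:super} shows that such a current is a superpotential current. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Energies}

Let $t^\mu{}_0$ be any local pseudo-tensor for which $J^\mu=-\sqrt{-g}\,(T^\mu{}_0+t^\mu{}_0)$ is conserved. By Theorem~\ref{thm:main}, the energy in a bounded region $\Sigma$ of a slice is
\begin{equation}\label{energy}
 \int_\Sigma d^3x\,J^0=\sum_n\int_\Sigma d^3x\,(a_nj_n^0+b_nH_n^0)+\oint_{\partial\Sigma}dS_i\,X^{i0}.
\end{equation}
The pseudo-tensors of Ref.~\cite{AOY} have $a_n=b_n=0$. Equation \eqref{energy} shows that no other local choice, whether covariant or of higher order, can add a bulk term beyond particle number and helicity.

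For closed universes we obtain the counterpart of Torre's theorem \cite{Torre}.

\begin{corollary}
Let $J^\mu$ be a generally covariant local conserved current. On a closed oriented spacelike slice, its charge differs from $\sum_n\int d^3x\,(a_nj_n^0+b_nH_n^0)$ by a quantity which is constant along every smooth family of solutions.
\end{corollary}

\begin{proof}
The current has the same expression in every oriented chart, so $a_n$ and $b_n$ do not depend on the chart. The variation of the difference is linear in the variation of the free data. By \eqref{main} it vanishes for variations supported in one chart. A partition of unity gives the general case.
\end{proof}

\subsection{The gravitational charge}

The current $\sqrt{-g}\,T^\mu{}_\nu\beta^\nu$ of Ref.~\cite{AOYok} is covered by Theorem~\ref{thm:main} whenever $\beta^\mu$ is local and makes it conserved, whatever the direction of $\beta^\mu$. The prescription of Refs.~\cite{AOY,AHKS} takes $\beta^\mu$ along the energy flow. For the EMT of the $n$-th species and $\beta^\mu=-\beta_nu_n^\mu$, the current is $\beta_n(\varepsilon_n/\rho_n)\,j_n^\mu$. In this case we can say more.

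\begin{corollary}
If $\beta_n$ is a local function and this current is conserved, then $\beta_n=a_n\rho_n/\varepsilon_n$ with a constant $a_n$. The gravitational charge is thus a constant multiple of the particle number.
\end{corollary}

\begin{proof}
The function $y=\beta_n\varepsilon_n/\rho_n$ is constant along $u_n$, so $\Phi(y)j_n^\mu$ is conserved for every smooth $\Phi$. Suppose that $y$ is not constant on $\cU$. Its range then contains an interval. Write $1=\Phi_1+\Phi_2$, where each $\Phi_r$ vanishes on an open subinterval of the range.

Each current $\Phi_r(y)j_n^\mu$ vanishes on a non-empty open subset of $\cU$. By Lemma~\ref{lem:indep}, all its coefficients in \eqref{main} are zero. The sum $j_n^\mu$ is then a superpotential current, which contradicts the same lemma.
\end{proof}

For free particles this gives $\beta_n=a_n/m_n$. Up to normalization, the choice made in Ref.~\cite{AOY} is therefore the only local one. For the massless gas it gives the entropy, in agreement with Ref.~\cite{AHKS}. The other initial conditions allowed in Refs.~\cite{AHKS,Aoki} do not define local currents.

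\section{Conclusion}

We have classified all local conserved currents and all local symmetries of general relativity coupled to finitely many dust streams or barotropic fluids. Modulo superpotential currents, the conserved currents form a space of dimension exactly $2N$. The two kinds of conserved quantity found in Ref.~\cite{AOY}, the energy at the boundary and the gravitational charge, must thus be supplemented by the helicities, and the list is then complete. Interactions described by a barotropic pressure do not change the gravitational charge into anything other than the particle number.

The theorems concern smooth matter of positive density in four dimensions. They do not treat distributional point masses, non-local charges, or currents conserved only on a special class of solutions. They also do not decide which superpotentials have no flux at infinity, since this depends on the boundary conditions.

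Several extensions remain open. A stiff fluid is excluded because its sound cone coincides with the light cone. Charged matter brings a second field on the light cone. A fluid with an independent entropy per particle has further conserved currents of Ertel's type, so its list must be longer.

\appendix

\section{Existence of waves}\label{app:waves}

Let $\bar L\psi=L\psi-\frac12g\tr(L\psi)$. Since \eqref{Theta} solves the linearized fluid equations, the Bianchi identity gives $\nabla^\mu(\bar L\psi)_{\mu\nu}=0$.

Suppose that the spatial part of $\bar L\psi$ vanishes, so that $\bar L\psi=a\,u_0u_0+u_0Z+Zu_0$ with $Z$ spatial. The Bianchi identity is then a first-order system for $(a,Z)$ with symbol
\[
 (u_0\cdot k)(a\,u_0+Z)+(k\cdot Z)\,u_0 .
\]
This symbol is invertible, so $a=0$ and $Z=0$ as series. It therefore suffices to solve the spatial part of $\bar L\psi=0$ for spatial $\psi$, which is a $6\times6$ system.

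The same argument for symbols shows that the principal symbol of this system has kernel $\TT(k)$ for null $k$. The symbol is symmetric, as it comes from the linearized Einstein tensor. Its range is thus the orthogonal complement of $\TT(k)$ among spatial tensors.

Choose a local solution $S$ of the eikonal equation with the prescribed $dS$ at the given point, and insert $\psi=e^{i\lambda S}\sum_r\lambda^{-r}\psi_r$. At order $\lambda^{2-r}$, the component orthogonal to $\TT$ determines $(1-\Pi)\psi_r$ algebraically. By \eqref{transport}, the $\TT$ component at the next order is
\[
 (2D+\nabla\cdot k)\,\Pi\psi_r=\text{terms already determined},
\]
with zero on the right for $r=0$. These are ordinary differential equations along the rays. They can be solved in turn, with arbitrary initial values for $\Pi\psi_r$.

\section{Derivation of Lemma~\ref{lem:vortex}}\label{app:vortex}

We use the free data with $l=n$ and put $B^i=\epsilon^{0ijk}\partial_jp_k$. Since $F$ annihilates $u$, which is transverse to the slice, $F=0$ exactly when $B=0$. Restricting $d\Phi\wedge F=0$ to the slice gives
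\begin{equation}\label{Bphi}
 B^i\partial_i\Phi=0 .
\end{equation}

Vary only $\gamma_{ij}$ and $K_{ij}$, by
\[
 \delta\gamma_{ij}=\lambda^{-2}y_{ij}e^{i\lambda q\cdot x},\qquad
 \delta K_{ij}=\lambda^{-1}z_{ij}e^{i\lambda q\cdot x},
\]
with constant symmetric $y_{ij},z_{ij}$ and a constant spatial covector $q\neq0$. By \eqref{constraints}, the leading amplitudes of $4\kappa\,\delta E$ and $2\kappa\,\delta M_i$ are
\[
 |q|^2\tr y-y(q,q),\qquad i\,(q^jz_{ij}-q_i\tr z).
\]
At a given point these take arbitrary values. So the leading amplitude $\pi_i$ of $\delta p_i$ is arbitrary as well, and
\[
 \delta B=e^{i\lambda q\cdot x}\left(i\lambda\,q\times\pi+O(1)\right).
\]
It follows that $B$ is a submersion from $\cU$ to $\mathbb R^3$. Its zero set has codimension three, and the complement is dense and connected.

The variation of $\Phi$ is a finite sum $e^{i\lambda q\cdot x}\sum_m\lambda^m\Phi_m$, where each $\Phi_m$ is a polynomial in $q$. Linearize \eqref{Bphi}. If the highest power is $m\ge1$, we get $(B\cdot q)\Phi_m=0$ for all $q$, and so $\Phi_m=0$. We may thus assume $m\le0$. The terms of order $\lambda$ then give
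\[
 (B\cdot q)\,\Phi_0+(q\times\pi)^i\,\partial_i\Phi=0 .
\]
For $B\cdot q=0$ and arbitrary $\pi$, this forces $\partial_i\Phi$ to be parallel to $q_i$. Such $q$ fill a plane, so $\partial_i\Phi=0$ identically in the free data. Locally, $\Phi$ then depends on $t$ alone. Contracting $d\Phi\wedge F=0$ with $u$ gives $u\cdot\nabla\Phi=0$. Hence $\Phi$ is locally constant, and so constant on the connected set $F\neq0$.

\section{Construction of the superpotential}\label{app:super}

Take a variation of the free data with compact support on a slice $t=t_0$. The linearized equations in solved form determine its Taylor series in $t-t_0$. Choose a $\delta\varphi$ of compact support with this Taylor series up to a high order. Then $W^0=0$ on the slice, and integrating \eqref{trivial} over $t<t_0$ gives $\int d^3x\,\delta\tilde J^0=0$. By (F1), all variational derivatives of $\tilde J^0$ with respect to the free data therefore vanish on $\cU$.

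We now use the exactness of the variational complex in the three spatial variables, with $t$ as a parameter. On star-shaped neighbourhoods in $\cU$ the following statements hold \cite[Chs.~4, 5]{Olver}:
\begin{itemize}
\item a density with vanishing variational derivatives is a spatial divergence;
\item a closed local spatial form of degree one or two is exact;
\item a closed local function depends only on $t$.
\end{itemize}
The primitives have uniformly bounded differential order. In the usual \v Cech--de Rham argument with a partition of unity \cite{Takens}, the obstruction to patching the primitives of a $p$-form lies in the $p$-th real cohomology of $\cU$. It vanishes by (F3).

Thus $\tilde J^0=\partial_iX^{i0}$ on all of $\cU$. The conservation of $\tilde J^\mu$ gives $\partial_i(\tilde J^i+\partial_tX^{i0})=0$. The same exactness then gives $\tilde J^i+\partial_tX^{i0}=\partial_jX^{ji}$ with $X^{ji}$ antisymmetric. Setting $X^{0i}=-X^{i0}$ and $X^{00}=0$, we obtain $\tilde J^\mu=\partial_\nu X^{\nu\mu}$.

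\end{document}
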